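# BROKEN TIME TRANSLATION INVARIANCE IN NATURAL NONEQUILIBRIUM STATES OF QUANTUM SPIN CHAINS.

Claude

*Autonomous unpublished manuscript*

*Abstract. Two homogeneous nearest neighbour spin chains, in equilibrium at different positive temperatures, are joined by a local time independent interaction. We prove that the resulting heat flow can break time translation invariance spontaneously. For any two temperatures there is a model whose natural nonequilibrium state exists, has strictly positive entropy production, and is the uniform mixture of a circle of disjoint time periodic states. In other models the natural state does not exist, even as a time average, or the limit of a local observable cannot be computed. These results follow from one theorem: a heat flow can operate an arbitrary energy conserving open quantum Turing machine, and after a transient it does so without error. No ergodic hypothesis is used. The models are built for the purpose, and stability is proved only for a restricted class of perturbations.*

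## 0 Introduction.

Let a finite quantum system $\Sigma$ be coupled to infinite reservoirs $R_1$, $R_2$, initially in equilibrium at inverse temperatures $\beta_1$, $\beta_2$. Write $\sigma$ for the initial state and $(\alpha^t)$ for the coupled evolution. Ruelle [19] defined the natural nonequilibrium state as $\rho=\lim_{t\to\infty}\sigma\circ\alpha^t$, and proved its existence when commutators of local observables are integrable in time. If the reservoirs are in factor states, $\rho$ is then a mixing factor state. He observed that, on physical grounds, time translation invariance and uniqueness should sometimes be broken, and that his assumption excludes this. In [20] he dropped the assumption and called *nonequilibrium steady state* (NESS) any weak\* limit point of $T^{-1}\int_0^Tdt\,\sigma\circ\alpha^t$.

Later existence theorems, for the XY chain [2], [9] and for free Fermi reservoirs with a weak local interaction [5], [12], do not produce the expected symmetry breaking. Persistent oscillations are known in other settings. Bound states give oscillations of a few degrees of freedom [23]. Macroscopic oscillations occur with mean field interactions [8], [11], between reservoirs which already contain condensates [25], and in open systems with short range interactions and an environment at zero temperature [18]. In equilibrium they are excluded [27]. We know of no earlier example where a heat flow through a finite junction creates them in a short range spin system at positive temperatures.

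Here the reservoirs are half-infinite spin chains with translation invariant nearest neighbour interactions. Each has a unique equilibrium state, so no symmetry is broken initially. For any $0<\beta_1<\beta_2$ we obtain the following.

(I) There is a model in which $\rho$ exists and $\rho=\int\rho_\theta\,d\theta/2\pi$, where the $\rho_\theta$ are mutually disjoint and $\rho_\theta\circ\alpha^t=\rho_{\theta+\nu t}$ with $\nu\ne0$ (Theorem 4.2). The periodic order survives certain perturbations which destroy the solvability of the model and its rotation symmetry (Proposition 4.3).

(II) There is a model in which the time averages do not converge, so that a single initial state has a continuum of NESS. Moreover, no algorithm computes the limits of local observables from the interaction, even when these limits exist (Theorem 5.2).

The strategy is to use the particles flowing from $R_1$ to $R_2$ as the clock of a computer. Hamiltonians in which hopping particles apply gates to static spins go back to Margolus [16] and Vollbrecht and Cirac [26]. Our bulk interaction and its reduction to free fermions follow Nagaj and Wocjan [17]. Such computers, like the one behind the undecidability theorem of Shiraishi and Matsumoto [22], start from a specially prepared state. Janzing [13] has discussed hot and cold halves of a lattice as a resource.

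Our difficulty is that every spin starts in a thermal state. A finite refrigerator can reduce the error rate but cannot make it zero, and the order in (I) is sensitive to errors. The new ingredient is a stack, housed in the cold reservoir, which turns a supply of imperfectly cooled spins into a supply of exactly pure ones. With probability one, only finitely many errors are then made.

Section 1 defines the models. Section 2 reduces their evolution to a discrete time channel. Section 3 shows that errors disappear, and gives the general result (Theorem 3.2). Sections 4 and 5 deduce (I) and (II).

## 1 Machines and models.

**1.1 Machines.**

A *machine* has a finite dimensional control space $\mathcal C$, of zero energy, and finitely many tapes. A tape is a sequence of identical finite quantum systems, its cells $k=1,2,\ldots$, all with the same Hamiltonian. We write $\mathcal M$ for the $C^*$-algebra of the control and the tapes. A *move* applies to each tape one of the permutations
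$$\mathrm{id},\qquad \pi_e=(1\,2)(3\,4)\cdots,\qquad \pi_o=(2\,3)(4\,5)\cdots$$
The program consists of moves $\pi_1,\ldots,\pi_q$ and operators $K_1,\ldots,K_q$. The $K_i$ act on $\mathcal C$ and on the cells 1, 2 of the tapes, commute with the total energy of these cells, and satisfy $\sum K_i^*K_i=1$. One step of the machine is the map
$$\Psi(X)=\sum_{i=1}^qK_i^*\,\pi_i(X)\,K_i\qquad(X\in\mathcal M)$$
If the cells are arranged in the order $\ldots,4,2,1,3,5,\ldots$, then $\pi_e$, $\pi_o$ are reflections and their two products are the unit shifts. We thus have a Turing machine whose head may apply any instrument with energy conserving Kraus operators.

Fix $0<\beta_1<\beta_2$. A state on $\mathcal M$ is *almost thermal* if, for some $k_0$, it is the product of an arbitrary state on $\mathcal C$ and the cells $k\le k_0$ with the $\beta_2$-Gibbs states of all other cells.

**1.2 The spins.**

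Let $\mathcal S$ have orthonormal basis $|0\rangle,\ldots,|q\rangle$, and call $|0\rangle$ *blank*. Let $\mathcal W=\mathcal S\otimes\mathcal S$. In a basis vector $w=(i,y)$ of $\mathcal W$ we call $i$ the *instruction* and $y$ the *payload*, and we put $w_0=(0,0)$. Both spaces have zero energy. The hot and cold *fuel* spaces are
$$\mathcal F_1=\mathbf C|\emptyset\rangle\oplus\mathbf C^\kappa,\qquad \mathcal F_2=\mathbf C|\emptyset\rangle\oplus(\mathbf C^\kappa\otimes\mathcal W)$$
with energy $0$ on the first summand and $\Delta$ on the second. We choose positive integers $\kappa$, $\Delta$ with
$$\kappa e^{-\beta_1\Delta}\ge3,\qquad \kappa(q+1)^2e^{-\beta_2\Delta}\le1/3\tag{1}$$
This is possible for large $\Delta$ because $\beta_1<\beta_2$.

The reservoirs are $R_1=\{x\le0\}$ and $R_2=\{x\ge1\}$, and $\Sigma$ is the control. Each site of $\mathbf Z$ is empty or holds one particle. A particle carries a *label* in $\mathcal L=\mathcal F_1\otimes\mathcal W$, with energy $e_{\mathcal L}$ equal to $2$ plus the energy of $\mathcal F_1$. Each site $x\ge1$ also carries static *data*
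$$\mathcal D_x=\mathcal F_2\otimes\mathcal S\otimes(\text{cells }2x-1,\,2x\text{ of each tape})$$
and we put $\mathcal D_0=\mathcal C$. The factors $\mathcal S$ form the *stack*, whose top is at $x=1$. The Hilbert space of a site is thus $\mathbf C\oplus\mathcal L$ in $R_1$ and $(\mathbf C\oplus\mathcal L)\otimes\mathcal D_x$ in $R_2$.

**1.3 The gates.**

For $x<0$ let $G_x=1$. For $x\ge1$ the unitary $G_x$ acts on $\mathcal L\otimes\mathcal D_x\otimes\mathcal D_{x+1}$. It exchanges the fuel cells at $x$ and $x+1$, and does the following according to the instruction $i$ in the label.

- If $i=0$, it exchanges the payload with the stack cell $x$.
- If $i\ge1$, it exchanges the stack cells $x$, $x+1$. On each tape it also exchanges the cells $2x-1$, $2x$ if $\pi_i$ prescribes $\pi_e$, and the cells $2x$, $2x+1$ if $\pi_i$ prescribes $\pi_o$.

Applying $G_1,G_2,\ldots$ in succession therefore carries away the first fuel cell and advances the others. If $i=0$ it pushes the payload onto the stack. If $i\ge1$ it carries away the top of the stack and performs the move $\pi_i$.

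The junction gate $G_0=G''G'$ acts on $\mathcal L\otimes\mathcal D_0\otimes\mathcal D_1$. The factor $G'$ is an absorption refrigerator of the kind introduced in [21]. It exchanges the basis vectors
$$|k\rangle|\emptyset\rangle|w\rangle\ \longleftrightarrow\ |\emptyset\rangle|k,w\rangle|w_0\rangle\qquad(1\le k\le\kappa)$$
of $\mathcal F_1\otimes\mathcal F_2\otimes\mathcal W$ and fixes the other basis vectors.

The factor $G''$ acts on $\mathcal W$, the top of the stack, and the space of the $K_i$. It is the identity when $w=w_0$. When $w=(i,y)\ne w_0$ and the top is blank, we put
$$G''\,|i,y\rangle|0\rangle\psi=\sum_{i'=1}^q|i',y\rangle|i\rangle K_{i'}\psi\tag{2}$$
These prescriptions define an energy conserving isometry on a subspace. We extend it to a unitary in each energy eigenspace. Every $G_x$ now commutes with the total energy $E$ of the labels and data.

**1.4 The Hamiltonian.**

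Let $T_x$ move a particle from $x$ to $x+1$ while applying $G_x$. It vanishes unless $x$ is occupied and $x+1$ is empty. The evolution $(\alpha^t)$ of the quasi-local algebra $\mathcal A$ is generated by
$$H=E-\sum_{x\in\mathbf Z}(T_x+T_x^*)$$
The only term coupling $R_1$, $\Sigma$, $R_2$ is $T_0+T_0^*$. Each reservoir has a unique $\beta_a$-KMS state $\sigma_a$, the limit of its finite volume Gibbs states ([1], [3]). We take $\sigma=\sigma_0\otimes\sigma_1\otimes\sigma_2$, with $\sigma_0$ any state of $\Sigma$.

## 2 Reduction to discrete time.

Let $\gamma_a$ be the $\beta_a$-Gibbs state of a label. Let $\gamma$ be the product of $\sigma_0$ with the $\beta_2$-Gibbs states of the $\mathcal D_x$, $x\ge1$. Write $\mathcal B_\ell$ for the algebra of $\mathcal D_0\otimes\cdots\otimes\mathcal D_\ell$. The passage of one fresh particle is described by
$$\Theta B=\gamma_1(G_0^*\cdots G_\ell^*\,B\,G_\ell\cdots G_0)\in\mathcal B_{\ell+1}\qquad(B\in\mathcal B_\ell)$$
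where $\gamma_1$ acts on the label. Further gates commute with $B$, so the definition does not depend on $\ell$.

We work first in $[-L+1,L]$, with state $\sigma_L$ and evolution $\alpha_L^t$. A configuration is a set $\eta=\{x_1>\cdots>x_N\}$. The $N$-particle subspace is $\ell^2(\text{configurations})\otimes\mathcal L^{\otimes N}\otimes\mathcal D_0\otimes\cdots\otimes\mathcal D_L$. Put
$$W(\eta)=U_N\cdots U_1,\qquad U_j=G_{x_j-1}\cdots G_1G_0$$
where the gates in $U_j$ act on the $j$-th label, and $U_j=1$ if $x_j\le0$.

Let $I=[-\ell+1,\ell]$, $\ell\ge0$. An *elementary observable* is $O=|\xi'\rangle\langle\xi|\otimes A$, where $\xi,\xi'\subset I$ have the same number $k$ of particles, and $A$ acts on their labels and on $\mathcal D_0,\ldots,\mathcal D_\ell$. We associate with it
$$B=\gamma_1^{\otimes k}\big(W(\xi')^*AW(\xi)\big)\in\mathcal B_\ell\tag{3}$$
Elementary observables span the local observables which conserve the particle number. Observables which change that number have expectation zero at all times.

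Let $H^0$ be the hopping Hamiltonian of unlabelled particles, that is, the XX chain. Let $H_a^0$ be its restriction to $R_a$, and $N_a$ the number of particles in $R_a$. Define a density matrix
$$g=\mathrm{const}\cdot z_1^{N_1}z_2^{N_2}e^{-\beta_1H_1^0-\beta_2H_2^0},\qquad z_a=\mathrm{tr}\,e^{-\beta_ae_{\mathcal L}}$$
Let $g_{N,M}$ be its block with $N$ particles, $M$ of them in $R_2$, and let $g_{N,M}(t)=e^{-itH^0}g_{N,M}e^{itH^0}$. The numbers $\langle\eta|g_{N,M}(t)|\eta\rangle$ form a probability law $\mathbf P_{L,t}$ on the triples $(N,M,\eta)$. The number of particles transferred is $n=|\eta\cap R_2|-M$.

**2.1 Lemma.**

*For an elementary observable we have*
$$\sigma_L(\alpha_L^tO)=\sum_{N,M}\ \sum_{\eta:\,\eta\cap I=\xi}\langle\eta|g_{N,M}(t)|\eta'\rangle\,v(N,M,\eta)\tag{4}$$
*where $\eta'=(\eta\setminus\xi)\cup\xi'$ and $|v|\le\|A\|$. If $m=n-|\xi\cap R_2|\ge0$, then $v=\gamma(\Theta^mB)$.*

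Suppose that particle $j$ hops from $x$ to $x+1$. The $U_{j'}$ with $j'>j$ involve other labels, and only the $\mathcal D_y$ with $y\le x-1$. They commute therefore with the new gate, and $W(\eta)$ is multiplied on the left by $G_x$. With $W=\sum_\eta|\eta\rangle\langle\eta|\otimes W(\eta)$ we obtain $H=W(H^0+E)W^*$.

Define $W_0(\eta)$ in the same way, with $G_0$ replaced by $1$. The same argument for the uncoupled system shows that the density matrix of $\sigma_L$ is
$$\sum_{N,M}W_0\,(g_{N,M}\otimes\gamma_{N,M})\,W_0^*,\qquad \gamma_{N,M}=\gamma_2^{\otimes M}\otimes\gamma_1^{\otimes(N-M)}\otimes\gamma$$
For $\eta$ in the block $(N,M)$, the unitary $W_0(\eta)$ commutes with $\gamma_{N,M}$. Indeed, it conserves energy and acts only on factors at temperature $\beta_2^{-1}$.

Hops inside the reservoirs connect all configurations of the block, and multiply $W(\eta)$ and $W_0(\eta)$ by the same gate. Hence $X=W(\eta)^*W_0(\eta)$ is constant on the block. Since $X\gamma_{N,M}X^*$ commutes with $E$, we obtain (4) with
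$$v=\mathrm{tr}\big(W(\eta)X\gamma_{N,M}X^*W(\eta')^*A\big)$$
In particular $|v|\le\|A\|$.

Let $m\ge0$. Exactly $M+m$ particles of $\eta$ lie to the right of $I$. Choose $\eta_0$ in the block $(N,M)$ with the same first $M$ particles as $\eta$. Then
$$W(\eta)X=W(\xi)\,U_{M+m}\cdots U_{M+1}\,W_0(\eta_0)$$
and similarly for $\eta'$. The factor $W_0(\eta_0)$ drops out of $v$. The labels $j>M$ are independent and in the state $\gamma_1$, and averaging over those in $I$ produces $B$.

By exclusion, the particles $M+m,M+m-1,\ldots$ lie at positions at least $\ell+1,\ell+2,\ldots$. Each of them has thus applied all the gates occurring in the corresponding $\Theta$, and its further gates commute with the observable. This gives $v=\gamma(\Theta^mB)$. ∎

The Jordan–Wigner transformation turns $H^0$ into free fermions with one-particle Hamiltonian $h$ and dispersion $-2\cos k$. The state $g$ is quasi-free, with covariance $C=f_1(h_1)\oplus f_2(h_2)$, where $h_a$ is the restriction of $h$ to $R_a$ and
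$$\frac{f_a(\epsilon)}{1-f_a(\epsilon)}=\mathrm{tr}\,e^{-\beta_a(e_{\mathcal L}+\epsilon)}$$
Since $e_{\mathcal L}\ge2$, we have $f_1>f_2$ on $(-2,2)$, and
$$J=\frac1{2\pi}\int_{-2}^2d\epsilon\,\big(f_1(\epsilon)-f_2(\epsilon)\big)>0$$
Let $\omega$ be the gauge invariant quasi-free state with symbol $f_1(-2\cos k)$ for $0<k<\pi$ and $f_2(-2\cos k)$ for $-\pi<k<0$. Its particle current is $J$. The next lemma is standard (see [2], [9], [14]), and we include the short proof.

**2.2 Lemma.**

*When $L\to\infty$ and then $t\to\infty$, the state $e^{-itH^0}ge^{itH^0}$ tends to $\omega$ on number conserving local observables. There is $c>0$ such that, for large $t$,*
$$\limsup_{L\to\infty}\mathbf P_{L,t}\big(|n-Jt|>Jt/2\big)\le e^{-ct}\tag{5}$$

Take $L=\infty$ first. Polynomial approximation of $f_1$ shows that $(C-f_1(h))1_{\{x<-r\}}\to0$ in norm when $r\to\infty$. If $\psi$ has momenta in $(0,\pi)$, then $e^{ith}\psi$ escapes to $-\infty$, so that $e^{-ith}Ce^{ith}\psi\to f_1(h)\psi$. The momenta in $(-\pi,0)$ are treated similarly. This proves the first assertion.

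For finite $L$, let $P$ be the one-particle projection on $R_2$, and $D=e^{ith}Pe^{-ith}-P$. Then $\|D\|\le1$. Also $\|D\|_1\le2t$, because $\|[h,P]\|_1=2$. As $g$ commutes with $N_2$, the trace formula for quasi-free states gives
$$\mathbf E\,e^{sn}=\mathrm{tr}\big(g\,e^{-sN_2}e^{itH^0}e^{sN_2}e^{-itH^0}\big)=\det(1+K),\qquad K=(e^s-1)\,Ce^{-sP}D$$
Now $|\det(1+K)|\le\exp(\mathrm{Re}\,\mathrm{tr}K+\frac12\|K\|_2^2)$. For $|s|\le1$ it follows that
$$\log\mathbf E\,e^{sn}\le s\,\mathrm{tr}(CD)+\mathrm{const}\cdot s^2t$$
uniformly in $L$. The quantity $\mathrm{tr}(CD)$ is the time integral of the mean current through the bond $(0,1)$. Its limit for $L\to\infty$ is $Jt+o(t)$, by the first assertion. Markov's inequality, with small $s$ of either sign, gives (5). ∎

## 3 Disappearance of errors.

Consider $\mathcal F_1\otimes\mathcal F_2\otimes\mathcal W$ in its initial state, with the hot fuel at $\beta_1$ and the cold fuel at $\beta_2$. Since $G'$ permutes basis vectors, it leaves $\mathcal W$ in a diagonal state, with probabilities $p(w)>0$. The result is $w_0$ whenever the hot fuel is excited and the cold fuel is not. By (1),
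$$p:=p(w_0)\ge9/16$$
Put $\Psi_p=p\,\mathrm{id}+(1-p)\Psi$. For $B\in\mathcal B_\ell$, let $\hat B\in\mathcal M$ be its partial expectation in the $\beta_2$-Gibbs state of the fuel and the blank state of the stack.

**3.1 Lemma.**

*For every $\epsilon>0$ there are an integer $m_0$ and an almost thermal state $\chi$ such that, for all $\ell$ and all $B\in\mathcal B_\ell$,*
$$\limsup_{m\to\infty}\big|\gamma(\Theta^mB)-\chi(\Psi_p^{m-m_0}\hat B)\big|\le\epsilon\|B\|$$

At each passage the used fuel is carried away and never acts again. The remaining fuel stays in its product state, uncorrelated with the rest. On the stack and the machine, $\Theta$ thus acts as an average $\sum_wp(w)\Theta_w$, where $\Theta_w$ applies $G'',G_1,G_2,\ldots$ with $\mathcal W$ prepared in the state $w$. So $\Theta^m$ is an average over independent letters $w_1,\ldots,w_m$.

We need two properties of these channels.

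(a) The letter $w_0$ pushes a blank onto the stack and leaves the machine alone. This holds whatever the state of the stack.

(b) If the top $k\ge1$ cells are blank, any other letter leaves the top $k-1$ cells blank, and performs one step $\Psi$ of the machine. Indeed, (2) applies $K_{i'}$ and issues the instruction $i'\ge1$. This instruction removes the top cell and performs $\pi_{i'}$. Tracing out the label removes the cross terms between different $i'$.

Let $S_m$ be the number of letters $w_0$ among the first $m$, minus the number of other letters. By (a), (b) and induction,
$$\text{after }m\text{ letters, the top }\max(S_m,0)\text{ cells are exactly blank}\tag{6}$$
Since $p>1/2$, we have $S_m\to\infty$ almost surely. Choose $m_0$ so that, with probability at least $1-\epsilon/2$, we have $S_m\ge1$ for all $m\ge m_0$.

Let $\chi$ be the state of the machine after $m_0$ passages. It is almost thermal. Indeed $G''$ touches only the cells 1, 2 of the tapes, and a move displaces each cell by at most one. So the cells beyond $m_0+2$ are still thermal and uncorrelated with everything else.

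Given the letters, define an ideal state as follows. Take the actual state of the machine after $m_0$ letters, apply $\Psi$ once for each later letter different from $w_0$, and make the stack blank. By independence of the letters, the average of the ideal expectations of $B$ is $\chi(\Psi_p^{m-m_0}\hat B)$.

By (a), (b), (6), the ideal and actual expectations agree if $S_{m'}\ge1$ for $m_0\le m'\le m$, and $S_m\ge\ell$. The probability that this fails is at most $\epsilon/2+o(1)$. ∎

Combining the three lemmas gives the general result.

**3.2 Theorem.**

*Let a machine and $0<\beta_1<\beta_2$ be given, and consider the model of Section 1. For every $\sigma_0$ and $\epsilon>0$ there is an almost thermal state $\chi$ with the following property. For every elementary observable $O$, along any sequence $t\to\infty$, and for any bounded numbers $c_t$,*
$$\limsup\big|\sigma(\alpha^tO)-c_t\,\omega(|\xi'\rangle\langle\xi|)\big|\le\epsilon\|A\|+\limsup\max_{Jt/4\le m\le2Jt}\big|\chi(\Psi_p^m\hat B)-c_t\big|$$
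*In particular, suppose that $\chi\circ\Psi_p^m$ has the same weak\* limit $\chi_\infty$ for all almost thermal $\chi$. Then $\rho=\lim\sigma\circ\alpha^t$ exists, does not depend on $\sigma_0$, and*
$$\rho(O)=\omega(|\xi'\rangle\langle\xi|)\,\chi_\infty(\hat B)\tag{7}$$

If we replace $v$ by $c_t$ in (4), we obtain $c_t$ times the expectation of $|\xi'\rangle\langle\xi|$ in the XX chain. The matrices $g_{N,M}(t)$ are positive and the map $\eta\mapsto\eta'$ is injective. By the Schwarz inequality, the error made is therefore at most
$$\Big(\mathbf E\big[\,|v-c_t|^2;\ \eta\cap I=\xi\,\big]\Big)^{1/2}$$
Let $L\to\infty$. By (5), with probability tending to one, $v=\gamma(\Theta^mB)$ with $Jt/2-\ell\le m\le3Jt/2$. It remains to use Lemma 3.1 and the first part of Lemma 2.2. ∎

**3.3 Corollary.**

*In every NESS of these models the entropy production is*
$$\frac{\beta_2-\beta_1}{2\pi}\int_{-2}^2d\epsilon\,\big(\epsilon+\gamma_1(e_{\mathcal L})\big)\big(f_1(\epsilon)-f_2(\epsilon)\big)>0$$

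The entropy production is $\beta_2-\beta_1$ times the energy current. In a stationary state this current may be measured on any bond (see [20]), and we take one well inside $R_1$. There it is the energy current of the XX chain plus the particle current weighted by the energy of the hopping label. For these observables (3) gives the scalars $1$ and $\gamma_1(e_{\mathcal L})$, and Theorem 3.2 yields the formula. ∎

## 4 Time periodic states.

Take $\mathcal C=\mathbf C$ and one tape of spins $1/2$. Write $s=|1\rangle\langle0|$ and $Q=|1\rangle\langle1|$, and let the Hamiltonian of a cell be $\nu Q$, with $\nu\ne0$. Let $P_{jk}$ be the projection on the singlet of the cells $j$, $k$, and $z=1-2Q$. The program is
$$K_1=K_2=\frac1{\sqrt3},\qquad K_3=\frac{1-P_{12}}{\sqrt3},\qquad K_4=\frac{z_1P_{12}}{\sqrt3}$$
with moves $\pi_e$, $\pi_o$, $\mathrm{id}$, $\mathrm{id}$. The head thus wanders along the tape and converts singlets to triplets.

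This conversion is the channel of Hauser, Li, Vijay and Fisher [6], who apply it on all bonds of a finite chain. A related mechanism for bosons is in [4]. Our analysis of it adapts the duality argument for the voter model [10].

Put $u=(1+e^{\beta_2\nu})^{-1}$ and $\mu=\sqrt{u(1-u)}$. Let $\varphi_\theta$ be the pure product state of the tape in which every cell has the vector $\sqrt{1-u}\,|0\rangle+e^{-i\theta}\sqrt u\,|1\rangle$. Then $\varphi_\theta(s_k)=\mu e^{i\theta}$.

**4.1 Lemma.**

*For every almost thermal $\chi$, the states $\chi\circ\Psi_p^m$ tend to $\int\varphi_\theta\,d\theta/2\pi$.*

Write $P=P_{12}$, and let $\bar X$ be the average of $X$ and its image under the transposition $(1\,2)$. Then
$$\bar X=(1-P)X(1-P)+PXP$$
The operators $K_3$, $K_4$ contribute to $\Psi$ one third of
$$\Lambda X=(1-P)X(1-P)+Pz_1Xz_1P$$
Since $z_1$ maps $|01\rangle-|10\rangle$ to $|01\rangle+|10\rangle$, we have $\Lambda X=\bar X$ whenever $X$ has no matrix elements between $|01\rangle$ and $|10\rangle$ in the cells 1, 2. This applies to
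$$Q_F=\prod_{k\in F}Q_k,\qquad s_F=\prod_{k\in F}s_k,\qquad P_{jk}\ \text{ with }\{j,k\}\ne\{1,2\}$$
where $F$ is a finite set of cells. On the other hand, $\Lambda P_{12}=0$.

Let $\tau$ be the random permutation equal to $\pi_e$, $\pi_o$, $(1\,2)$ with probabilities $(1-p)/3$, $(1-p)/3$, $(1-p)/6$, and to the identity otherwise. On the observables just listed, $\Psi_p$ acts by averaging over $\tau$, while
$$\Psi_pP_{12}=\mathbf E\,\tau(P_{12})-\tfrac13(1-p)P_{12}$$
Independent copies of $\tau$ define Markov chains on cells and on pairs of cells. These chains are symmetric, because $\tau$ is an involution. They are irreducible, because the conjugates of $(1\,2)$ by the shifts of Section 1.1 generate all finite permutations.

The chain on cells has an infinite invariant measure, so the probability of finding it in a given finite set tends to zero. Since $\chi$ is almost thermal, it follows that
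$$\chi(\Psi_p^mQ_F)\to u^{|F|},\qquad\chi(\Psi_p^ms_F)\to0\quad(F\ne\emptyset)\tag{8}$$

The chain on pairs is recurrent. To see this we use the Nash-Williams criterion [15]: a reversible chain is recurrent if a point is separated from infinity by disjoint finite cutsets of total conductances $c_r$ with $\sum1/c_r=\infty$. Here $\max(j,k)$ changes by at most one in a step. The edges from $\max(j,k)=r$ to $\max(j,k)=r+1$ form cutsets with $c_r\le r$.

Now $\Psi_p^mP_{jk}$ is obtained by running this chain and killing it with probability $(1-p)/3$ at each visit to $\{1,2\}$. Its norm is at most the survival probability, so that
$$\|\Psi_p^mP_{jk}\|\to0\tag{9}$$

By (9), any limit point of $\chi\circ\Psi_p^m$ vanishes on all $P_{jk}$, and is thus permutation invariant. By Størmer's theorem [24], such a state is a mixture of product states $\phi^{\otimes\infty}$. We have $\phi^{\otimes2}(P_{12})=\frac12(1-\mathrm{tr}\,\phi^2)$, so almost every $\phi$ is pure. The first part of (8), for $|F|=1,2$, shows that $\phi(Q)=u$ almost surely. The limit point is therefore a mixture of the $\varphi_\theta$. By the second part of (8), all nonconstant Fourier coefficients of the law of $\theta$ vanish. ∎

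**4.2 Theorem.**

*For any $0<\beta_1<\beta_2$ and $\nu\ne0$, the above model has a natural nonequilibrium state $\rho=\lim_{t\to\infty}\sigma\circ\alpha^t$, with strictly positive entropy production. There are mutually disjoint states $\rho_\theta$, $\theta\in\mathbf R/2\pi\mathbf Z$, such that*
$$\rho=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\rho_\theta,\qquad\rho_\theta\circ\alpha^t=\rho_{\theta+\nu t},\qquad\rho_\theta(\alpha^ts_k)=\mu e^{i(\theta+\nu t)}\quad\text{for all }k$$

The existence of $\rho$ follows from Lemma 4.1 and Theorem 3.2, and the entropy production is given by Corollary 3.3.

We next show that the tape factors out of $\rho$. To compute $\varphi_\theta(\hat B)$ in (7), one applies $W(\xi)$ and $W(\xi')$ to a state with blank stack and with the tape in the state $\varphi_\theta$. By induction, after $U_j$ has acted, the stack cells $1,\ldots,x_j-1$ are blank. Every particle therefore finds a blank top, and $G''$ acts either trivially or by (2).

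Each $K_i$ multiplies the vector of the tape by $3^{-1/2}$ or $0$, independently of $\theta$, and exchanges of cells fix this vector. Hence, if $A$ is the product of a tape observable $X$ and an observable of the other factors, $\varphi_\theta(\hat B)$ is $\varphi_\theta(X)$ times a number independent of $\theta$ and $X$. This proves
$$\rho=\rho'\otimes\int\varphi_\theta\,d\theta/2\pi$$
where $\rho'$ is the restriction of $\rho$ to the factors other than the tape. We put $\rho_\theta=\rho'\otimes\varphi_\theta$.

Let $Z_r=r^{-1}\sum_{k\le r}s_k$. Then $\|[Z_r,A]\|\to0$ for every $A\in\mathcal A$. By the law of large numbers, $Z_r$ and $Z_r^*$ tend strongly to the scalars $\mu e^{i\theta}$ and $\mu e^{-i\theta}$ in the GNS representation of $\rho_\theta$. Different $\theta$ give different scalars, so the $\rho_\theta$ are disjoint.

We have $[E,Z_r]=\nu Z_r$. For $x\ge1$, $T_x$ acts on the tape only by exchanging cells, and commutes with $Z_r$ unless it exchanges $r$ and $r+1$. Thus a bounded number of hopping terms fail to commute with $Z_r$, and
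$$\|\alpha^tZ_r-e^{i\nu t}Z_r\|\le\mathrm{const}\cdot|t|/r\tag{10}$$
Since $\rho$ is invariant, $\rho(Z_r^j\,\alpha^tA)=\rho((\alpha^{-t}Z_r)^jA)$ for $j\ge0$, and likewise with $Z_r^*$. Letting $r\to\infty$ we obtain, for all $j\in\mathbf Z$,
$$\int d\theta\,e^{ij\theta}\rho_\theta(\alpha^tA)=e^{-ij\nu t}\int d\theta\,e^{ij\theta}\rho_\theta(A)=\int d\theta\,e^{ij\theta}\rho_{\theta+\nu t}(A)$$
Both $\rho_\theta(\alpha^tA)$ and $\rho_{\theta+\nu t}(A)$ are continuous in $\theta$, so they are equal. ∎

The Hamiltonian $H$ commutes with the rotations of the tape. This exact symmetry is not necessary. Let $\Pi$ be the projection on the event that site 1 is empty and the top of the stack is not blank.

**4.3 Proposition.**

*There is $\epsilon_0>0$ with the following property. Let $V=V^*=\Pi V\Pi$ be local, with $\|V\|<\epsilon_0$, and let $(\alpha_V^t)$ be generated by $H+V$. Then, for every NESS $\rho_V$ of $(\alpha_V^t)$, the centre of $\pi_{\rho_V}(\mathcal A)''$ contains $Z\ne0$ with $\alpha_V^tZ=e^{i\nu t}Z$.*

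Apply Lemma 2.1 to $\Pi$, with $\ell=1$. Then $m=n$, and $B$ is the projection on a nonblank top. By (6),
$$\gamma(\Theta^mB)\le\mathrm{Prob}(S_m\le0)\le(4p(1-p))^{m/2}$$
With (5), this shows that $\sigma(\alpha^t\Pi)$ decays exponentially. Thus $c_0=\int_0^\infty dt\,\sigma(\alpha^t\Pi)^{1/2}$ is finite.

We have $\alpha_V^tA=\Gamma_t\,\alpha^t(A)\,\Gamma_t^*$, with unitaries $\Gamma_t$ satisfying $\Gamma_0=1$ and $\dot\Gamma_t=i\Gamma_t\,\alpha^t(V)$. If $\Omega$ is the cyclic vector of $\sigma$, then
$$\|\Gamma_t^*\Omega-\Omega\|=\|\Gamma_t\Omega-\Omega\|\le\int_0^tdt'\,\|\alpha^{t'}(V)\Omega\|\le c_0\|V\|$$
Hence $\|\rho_V-\rho\|\le2c_0\|V\|$.

Let $Z$ be a weak limit point of $\pi_{\rho_V}(Z_r)$. It is central. Since $V$ is local, (10) holds for $\alpha_V^t$, and so $\alpha_V^tZ=e^{i\nu t}Z$. Finally $\rho(s_1^*Z_r)\to\mu^2$, so that $Z\ne0$ if $2c_0\|V\|<\mu^2$. ∎

For instance, $V$ may be a small multiple of $\Pi(s_1+s_1^*)$, which breaks the rotation symmetry. It may also create and destroy particles.

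**4.4 Remarks.**

The model is fixed once (1) holds, so it works for all higher temperatures of $R_1$ and all lower temperatures of $R_2$.

At equal temperatures the same model breaks no symmetry. Then $\sigma$ is the KMS state of the uncoupled chain, and has finite relative entropy with respect to the unique KMS state of the coupled chain. Relative entropy is conserved, convex and lower semicontinuous. Every NESS is therefore normal with respect to that KMS state, and is a factor state. The order in Theorem 4.2 is thus created by the temperature difference.

For $\nu=0$ the same proof gives a circle of disjoint stationary states. Tensor products of models with different $\nu$ give quasi-periodic motion on tori of any dimension.

The oscillation is the precession of a spontaneously formed magnetization, and our proof uses its conservation in the bulk. We do not claim stability under arbitrary perturbations. The numerical results of [6] suggest that persistent noise would destroy the order.

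## 5 Nonexistence and uncomputability.

We now use tapes of zero energy and deterministic programs. Let $i$ run through the basis vectors of the control and the cells 1, 2, and let $K_i=|i^+\rangle\langle i|$ for some map $i\mapsto i^+$. On diagonal observables, $\Psi$ is then one step of an ordinary Turing machine. An almost thermal state gives a random initial configuration, with independent uniform symbols far from the head.

The machine must work from such a configuration. We achieve this by restarting it at increasing intervals, a device related to those used for cellular automata in [7].

Let $\mathcal T$ be a Turing machine started on a blank tape, with an output bit whose value after $d$ steps is $b(d)$.

**5.1 Lemma.**

*One can construct from $\mathcal T$ a deterministic machine and a projection $Y$ on its control with the following property. In the associated model there is $c\in(0,1)$ such that, if $t_j\to\infty$ and $b$ has a constant value $b_j$ on $[ct_j,t_j/c]$, then $\sigma(\alpha^{t_j}Y)-b_j\to0$.*

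The cells $1,3,5,\ldots$ of a tape can serve as a pushdown store. Two such stores hold the tape of $\mathcal T$. We restart $\mathcal T$ by resetting its state and pushing a bottom mark on each of them, below which everything is treated as blank.

Two more stores, with alphabet $\{0,1\}$, serve as counters. The value of a counter is the number of consecutive 1's at its top, and is almost surely finite initially. The control designates one counter as active, and contains a *display* bit. Let $Y$ be the projection on the value 1 of this bit.

The machine works in rounds of a fixed number $D$ of steps, timed by a cyclic variable in the control. A round is as follows.

- If the active counter is positive, subtract 1 from it, add 2 to the other counter, and perform one step of $\mathcal T$.
- Otherwise, copy the output bit of $\mathcal T$ to the display, restart $\mathcal T$, add 1 to the other counter, and make that counter active.

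Whatever the initial state of the control, a round begins within $D$ steps, and a restart occurs almost surely. From then on, $\mathcal T$ is run correctly for $d_1,d_2,\ldots$ steps, where $d_{j+1}=2d_j+1$. During run $j+1$ the display shows $b(d_j)$. When that run ends, the number of elapsed rounds is at most $4(d_j+1)$ plus a random constant. Hence, almost surely, for all large $n$, the display after $n$ steps is $b(d)$ for some $d\in[n/5D,\,n]$.

The map $\Psi_p^m$ is a binomial mixture of the $\Psi^n$, and $(1-p)m/2\le n\le m$ with probability tending to one. Apply Theorem 3.2 with $\ell=0$, $O=Y$ and $c_{t_j}=b_j$, and let $\epsilon\to0$. The lemma follows, for any $c$ smaller than $1$, $(1-p)J/40D$ and $1/2J$. ∎

**5.2 Theorem.**

*(a) For any $0<\beta_1<\beta_2$ there are a model as in Section 1 and a projection $Y$ of $\Sigma$ such that, for every $\sigma_0$, the limit points of $T^{-1}\int_0^Tdt\,\sigma(\alpha^tY)$ fill $[0,1]$. The natural state therefore does not exist, and there is a continuum of NESS.*

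*(b) Let $\beta_1=1$, $\beta_2=2$. From any Turing machine one can compute a model, whose interaction has integer matrix elements, and a projection $Y$ of $\Sigma$, such that $\lim_{t\to\infty}\sigma(\alpha^tY)$ is $1$ if the machine halts and $0$ otherwise.*

For (a), let the output of $\mathcal T$ change at times $d_1<d_2<\cdots$ with $d_{j+1}/d_j\to\infty$. For example, $\mathcal T$ may run binary counters with $2^j$ digits to overflow, for $j=1,2,\ldots$, and change its output after each one. Let $b_j$ be the value of $b$ on $[d_j,d_{j+1})$.

By Lemma 5.1, $\sigma(\alpha^tY)-b_j$ tends to zero uniformly for $d_j/c\le t<cd_{j+1}$. The time average at $T=cd_{j+1}$ is thus $b_j+o(1)$, and $b_j$ alternates between $0$ and $1$. The time average is continuous in $T$, so all intermediate values are also limit points.

For (b), let $\mathcal T$ simulate the given machine, with output $0$ until it halts and $1$ afterwards. Lemma 5.1 gives the limit. Integers $\kappa$, $\Delta$ satisfying (1) can be computed. For a deterministic program, (2) maps basis vectors to basis vectors, so $G''$ can be taken to be a permutation matrix. All matrix elements of the interaction are then integers computable from the given machine. ∎
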